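\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\supp}{\operatorname{supp}}

\title[Simplicity of twisted $k$-graph algebras via states]{A short proof of the
simplicity criterion for twisted $C^*$-algebras of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumjian, Pask and Sims showed that a twisted $C^*$-algebra of a cofinal row-finite
$k$-graph with no sources is simple exactly when a certain action of the path groupoid has
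dense orbits. We give a short, direct proof. A state concentrated at one infinite path
determines a Fourier transform on the convolution algebra of the groupoid, and conjugating
the state amounts to evaluating this transform along an orbit. Both implications follow by
comparing the supremum of the transform over the orbit with its Haar average. The argument
applies equally to Deaconu--Renault groupoids.
\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebras of higher-rank graphs were defined by Kumjian and Pask \cite{KP}, and
their twisted versions $C^*(\Lambda,c)$ by Kumjian, Pask and Sims \cite{KPS12,KPS15}. For a
row-finite $k$-graph with no sources, the untwisted algebra is simple exactly when the
graph is cofinal and aperiodic \cite{RS}. A twist can compensate for periodicity, as the
irrational rotation algebras show. After partial results in \cite{KPS15,SWW}, the
simplicity question was settled in \cite[Theorem~3.4]{KPS}. For cofinal $\Lambda$, the
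cocycle $c$ yields a $2$-cocycle $\omega$ on the periodicity group $\Per(\Lambda)$, with
centre $Z_\omega$, and an action of the path groupoid $\Gg_\Lambda$ on
$\Lambda^\infty\times\widehat{Z}_\omega$. Simplicity of $C^*(\Lambda,c)$ is equivalent to
minimality of this action.

We know of two proofs. The original one writes $C^*(\Lambda,c)$ as the algebra of a Fell
bundle over the quotient of $\Gg_\Lambda$ by the interior of its isotropy. It requires
amenability of that quotient, a uniqueness theorem for Fell bundles, the primitive ideal
spaces of noncommutative tori \cite{OPT}, and the results of Ionescu and Williams on ideals
in Fell-bundle algebras \cite{IW}. The second, due to Armstrong, Brownlowe and Sims
\cite{ABS}, covers Deaconu--Renault groupoids. It uses Armstrong's uniqueness theorem
\cite{Arm} to pass to the twisted algebra of the interior of the isotropy, and then
analyses the ideals of that algebra and their behaviour under the action.

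The proof given here needs no quotient groupoid, no uniqueness theorem for the isotropy,
and no structure theory of noncommutative tori. To a state $\phi$ extending evaluation at an
infinite path $x$ we attach a transform $f\mapsto\widehat f$, given by a finite Fourier sum,
from $C_c(\Gg_\Lambda)$ to functions on $\Lambda^\infty\times\Per(\Lambda)\widehat{\;}$.
Averaging $\widehat f$ over the second variable gives the restriction $E(f)$ of $f$ to the
unit space, while the values of $\widehat f$ on the orbit of $(x,1)$ have the form
$\phi(v^*fv)$. If this orbit is dense and $J$ is a proper ideal, then a suitable $\phi$
gives
\[
\|E(f)\|\le\sup_{\text{orbit}}|\widehat f|\le\|f+J\|,
\]
which forces $J=0$. If the algebra is simple, then another choice of $\phi$ gives
\[
\|E(f)\|\le\|f\|\le\sup_{\text{orbit}}|\widehat f|
\]
for $f$ supported on $\Lambda^\infty\times Z_\omega$, which forces the orbit to be dense.

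Several ingredients have precedents. Testing an ideal with a state that extends a point
evaluation goes back to Archbold and Spielberg \cite{AS}. Compressing such states onto an
isotropy group, and working at units whose isotropy is as small as possible, are techniques
from \cite{Nes,BNRSW,Arm}. Christensen and Neshveyev \cite{CN} use states of this kind to
describe primitive ideal spaces in the untwisted case. The averaging step descends from the
classical proof that nondegenerate noncommutative tori are simple (see \cite{Sla}), and
\cite{ABS} also detects nonsimplicity by means of a GNS representation. Our contribution is
to combine these ideas through the one transform $\widehat f$, so that the intermediate
structure theorems become unnecessary.

Section~\ref{sec:background} lists the standard facts that we quote and describes the
isotropy of $\Gg_\Lambda$. Section~\ref{sec:cocycle} constructs the objects in the criterion
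and states it as Theorem~\ref{thm:main}. The preliminary results of \cite{KPS} on which the
statement depends are reproved in these two sections, so we assume nothing from \cite{KPS}
or \cite{ABS}. Section~\ref{sec:transform} introduces the transform and proves the theorem,
and Section~\ref{sec:examples} looks at two extreme cases.

\section{Background}\label{sec:background}

All $2$-cocycles are $\TT$-valued and normalised, ideals are closed and two-sided, and Haar
measures on compact groups have mass one.

\subsection{Groupoids and twisted \texorpdfstring{$C^*$}{C*}-algebras}

Let $\Gg$ be a second-countable locally compact Hausdorff \'etale groupoid with unit space
$X$. Put $\Gg_x=s^{-1}(x)$, $\Gg^x_x=\Gg_x\cap r^{-1}(x)$ and
$\Iso(\Gg)=\bigcup_x\Gg^x_x$. We call $\Gg$ \emph{minimal} if every orbit $r(\Gg_x)$ is
dense, or equivalently if $\emptyset$ and $X$ are the only open invariant sets.

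Write $Z^2(\Gg,\TT)$ for the continuous $2$-cocycles. For $\sigma\in Z^2(\Gg,\TT)$, the
algebra $C^*(\Gg,\sigma)$ of \cite{Ren} is the full $C^*$-completion of $C_c(\Gg)$ with
\[
(fg)(\gamma)=\sum_{\alpha\beta=\gamma}\sigma(\alpha,\beta)f(\alpha)g(\beta),
\qquad
f^*(\gamma)=\overline{\sigma(\gamma,\gamma^{-1})f(\gamma^{-1})}.
\]
It contains $C_0(X)$, and $C_0(X)$ contains an approximate identity for it. Call
$v\in C_c(\Gg)$ \emph{elementary} if its support lies in an open bisection. Elementary
functions span $C_c(\Gg)$. If $v$ is elementary, then $v^*v$ and $vv^*$ lie in $C_c(X)$,
with $(v^*v)(x)=\sum_{\gamma\in\Gg_x}|v(\gamma)|^2$, and so $\|v\|=\|v\|_\infty$.

If $\Gg$ is amenable, then the full and reduced norms on $C_c(\Gg)$ agree
\cite[Theorem~1]{SW13}. Restriction of functions then extends to a \emph{faithful}
conditional expectation
\[
E:C^*(\Gg,\sigma)\to C_0(X)
\]
by \cite[Proposition~4.3]{Ren08}.

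\subsection{\texorpdfstring{$k$}{k}-graphs and their groupoids}

We follow the notation of \cite{KP}. Let $\Lambda$ be a row-finite $k$-graph with no
sources, with degree map $d$, infinite-path space $\Lambda^\infty$ and shifts $T^n$
($n\in\NN^k$). Its path groupoid is
\[
\Gg_\Lambda=\{(x,m-n,y): x,y\in\Lambda^\infty,\ m,n\in\NN^k,\ T^mx=T^ny\},
\]
with product $(x,p,y)(y,q,z)=(x,p+q,z)$ and unit space $\Lambda^\infty$. It is an amenable
Hausdorff \'etale groupoid, and the nonempty compact open bisections
\[
Z(\mu,\nu)=\{(\mu y,d(\mu)-d(\nu),\nu y): y\in s(\mu)\Lambda^\infty\},
\qquad s(\mu)=s(\nu),
\]
form a countable basis \cite[Proposition~2.8 and Theorem~5.5]{KP}. We also write $d$ for
the continuous cocycle $(x,p,y)\mapsto p$.

Concerning the twisted algebra $C^*(\Lambda,c)$ of a $2$-cocycle $c$ on $\Lambda$, we need
only its groupoid model \cite[Sections~6 and~7]{KPS15}: there is
$\sigma_c\in Z^2(\Gg_\Lambda,\TT)$ with $C^*(\Lambda,c)\cong C^*(\Gg_\Lambda,\sigma_c)$.

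From now on $\Lambda$ is \emph{cofinal}, meaning that for each vertex $w$ and each
$x\in\Lambda^\infty$ some $w\Lambda x(n)$ is nonempty. Then $\Gg_\Lambda$ is minimal: given
$x$ and $\lambda\in\Lambda$, choose $\mu\in s(\lambda)\Lambda x(n)$, and $\lambda\mu T^nx$
is a point in the orbit of $x$ that begins with $\lambda$. The periodicity group of
\cite{CKSS} is
\[
\Per(\Lambda)=\{d(\mu)-d(\nu): s(\mu)=s(\nu)\text{ and }\mu y=\nu y
\text{ for all }y\in s(\mu)\Lambda^\infty\}.
\]
We abbreviate
\[
\Gg=\Gg_\Lambda,\qquad X=\Lambda^\infty,\qquad P=\Per(\Lambda),\qquad p_x=(x,p,x),
\]
and let $\Ii$ be the interior of $\Iso(\Gg)$. The first part of the next lemma is from
\cite[Proposition~2.1 and Corollary~2.2]{KPS}, and the second is the Baire argument of
\cite{BNRSW}.

\begin{lem}\label{lem:isotropy}
The set $P$ is a subgroup of $\ZZ^k$, the set $\Ii$ is clopen, and $(x,p)\mapsto p_x$ is a
homeomorphism of $X\times P$ onto $\Ii$. Moreover, $\Gg^x_x\subseteq\Ii$ for some $x\in X$.
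\end{lem}
\begin{proof}
By definition, $P$ consists of the degrees of those $Z(\mu,\nu)$ that lie in $\Iso(\Gg)$,
so $P=d(\Ii)$. Products and inverses of open sets are open, so $\Ii$ is a subgroupoid and
$B^{-1}\Ii B\subseteq\Ii$ for every open bisection $B$. For $p\in P$, the nonempty open set
$s(\Ii\cap d^{-1}(p))$ is therefore invariant, and hence equal to $X$. Thus the local
homeomorphism $s\times d:\Ii\to X\times P$ is bijective, $P$ is a group, and
$\Ii=\Iso(\Gg)\cap d^{-1}(P)$ is closed.

The set $N=\Iso(\Gg)\setminus\Ii$ is closed and has empty interior. So the countably many
compact sets $s(N\cap Z(\mu,\nu))$ have empty interior, and by Baire's theorem some $x$
lies in none of them.
\end{proof}

\section{The conjugation cocycle and the simplicity criterion}\label{sec:cocycle}

Given $\sigma\in Z^2(\Gg,\TT)$, let $\Gg\times_\sigma\TT$ be the central extension with
product $(\alpha,w)(\beta,z)=(\alpha\beta,\sigma(\alpha,\beta)wz)$. Scalars act on its
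second coordinate. For $\gamma\in\Gg$ and $p\in P$, put
\begin{equation}\label{eq:r}
r^\sigma_\gamma(p)=\sigma(\gamma,p_{s(\gamma)})\,\sigma(\gamma p_{s(\gamma)},\gamma^{-1})\,
\overline{\sigma(\gamma,\gamma^{-1})},
\end{equation}
so that
\begin{equation}\label{eq:conj}
(\gamma,w)(p_{s(\gamma)},z)(\gamma,w)^{-1}=(p_{r(\gamma)},r^\sigma_\gamma(p)z)
\qquad(w,z\in\TT).
\end{equation}
We write $\sigma|_\Ii=1_X\times\omega$ if $\sigma(p_x,q_x)=\omega(p,q)$ for all $x\in X$
and $p,q\in P$. The next two results, which correspond to
\cite[Proposition~3.1 and Lemma~3.2]{KPS}, supply the data for the criterion.

\begin{prop}\label{prp:normalise}
For every $2$-cocycle $c$ on $\Lambda$ there are $\sigma\in Z^2(\Gg,\TT)$ cohomologous to
$\sigma_c$ and a bicharacter $\omega$ of $P$ such that $\sigma|_\Ii=1_X\times\omega$ and
$C^*(\Gg,\sigma)\cong C^*(\Lambda,c)$.
\end{prop}
\begin{proof}
Choose a basis $g_1,\dots,g_l$ of $P$ and put
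$u_i(x)=((x,g_i,x),1)\in\Gg\times_{\sigma_c}\TT$. As $P$ is abelian,
$u_i(x)u_j(x)=t_{ij}(x)u_j(x)u_i(x)$ for continuous functions $t_{ij}:X\to\TT$. Conjugation
by $(\gamma,1)$ respects products and scalars, and sends $u_i(s(\gamma))$ to a scalar
multiple of $u_i(r(\gamma))$. So each $t_{ij}$ is constant on orbits, and hence constant.

For $p=\sum m_ig_i$ put $S(p_x)=u_1(x)^{m_1}\cdots u_l(x)^{m_l}$, and for $\gamma\notin\Ii$
put $S(\gamma)=(\gamma,1)$. If $q=\sum n_ig_i$, then reordering factors gives
\[
S(p_x)S(q_x)=\omega(p,q)S((p+q)_x),\qquad\text{where }
\omega(p,q)=\prod_{i>j}t_{ij}^{m_in_j}.
\]
Since $\Ii$ is clopen, $S(\gamma)=(\gamma,b(\gamma))$ for a continuous $b:\Gg\to\TT$ with
$b|_X=1$. The cocycle
$\sigma(\alpha,\beta)=\sigma_c(\alpha,\beta)b(\alpha)b(\beta)\overline{b(\alpha\beta)}$
satisfies $S(\alpha)S(\beta)=\sigma(\alpha,\beta)S(\alpha\beta)$, so
$\sigma|_\Ii=1_X\times\omega$. Pointwise multiplication by $b$ gives an isomorphism
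$C^*(\Gg,\sigma)\cong C^*(\Gg,\sigma_c)$.
\end{proof}

\begin{lem}\label{lem:cocycle}
If $\sigma|_\Ii=1_X\times\omega$, then $\gamma\mapsto r^\sigma_\gamma$ is a continuous
$\widehat P$-valued $1$-cocycle, and $r^\sigma_{q_x}(p)=\omega(q,p)\overline{\omega(p,q)}$
for $p,q\in P$ and $x\in X$.
\end{lem}
\begin{proof}
Continuity is clear from~\eqref{eq:r}. For $\gamma\in\Gg_x$, conjugate the identity
$(p_x,1)(q_x,1)=((p+q)_x,\omega(p,q))$ by $(\gamma,1)$ and cancel $\omega(p,q)$ to get
$r^\sigma_\gamma(p)r^\sigma_\gamma(q)=r^\sigma_\gamma(p+q)$. Two applications
of~\eqref{eq:conj} give $r^\sigma_{\alpha\beta}=r^\sigma_\alpha r^\sigma_\beta$. The last
assertion holds because
$(q_x,1)(p_x,1)=\omega(q,p)\overline{\omega(p,q)}\,(p_x,1)(q_x,1)$.
\end{proof}

The \emph{centre} of $\omega$ is
\[
Z_\omega=\{p\in P:\omega(p,q)=\omega(q,p)\text{ for all }q\in P\}.
\]
For any $x$, it is the common kernel of the characters $r^\sigma_{q_x}$ ($q\in P$), and so
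it is a subgroup. We say that $\omega$ is \emph{nondegenerate} if $Z_\omega=\{0\}$.

\begin{thm}[{\cite[Theorem~3.4]{KPS}}]\label{thm:main}
Let $c$ be a $2$-cocycle on a cofinal row-finite $k$-graph $\Lambda$ with no sources. Take
any $\sigma\in Z^2(\Gg_\Lambda,\TT)$ and $\omega\in Z^2(\Per(\Lambda),\TT)$ with
$C^*(\Gg_\Lambda,\sigma)\cong C^*(\Lambda,c)$ and $\sigma|_\Ii=1_X\times\omega$;
Proposition~\ref{prp:normalise} provides one such pair. Then $C^*(\Lambda,c)$ is simple if
and only if, for every $x\in\Lambda^\infty$, the set
\[
O_x=\{(r(\gamma),r^\sigma_\gamma|_{Z_\omega}):\gamma\in(\Gg_\Lambda)_x\}
\]
is dense in $\Lambda^\infty\times\widehat Z_\omega$. In particular, $C^*(\Lambda,c)$ is
simple whenever $\omega$ is nondegenerate.
\end{thm}

The formula $\gamma\cdot(s(\gamma),\chi)=(r(\gamma),r^\sigma_\gamma|_{Z_\omega}\chi)$
defines an action of $\Gg$ whose orbits are the translates of the $O_x$ in the second
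coordinate. So the condition in the theorem says that this action is minimal.

We prove the theorem in the next section. Fix $\sigma$ and $\omega$ as in its statement. The
one dynamical fact we need is that density lifts from $\widehat Z_\omega$ to $\widehat P$.

\begin{lem}\label{lem:lift}
If $O_x$ is dense in $X\times\widehat Z_\omega$, then
$\widetilde O_x=\{(r(\gamma),r^\sigma_\gamma):\gamma\in\Gg_x\}$ is dense in
$X\times\widehat P$.
\end{lem}
\begin{proof}
The subgroup $H=\{r^\sigma_{q_x}:q\in P\}$ of $\widehat P$ has annihilator $Z_\omega$, so
its closure is $Z_\omega^\perp$. Replacing $\gamma$ by $\gamma q_x$ shows that
$\widetilde O_x$ is invariant under translation by $H$, so the closure of $\widetilde O_x$
is invariant under $Z_\omega^\perp$. This closure therefore contains the preimage of $O_x$
under the restriction map $X\times\widehat P\to X\times\widehat Z_\omega$. That map is
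open, so the preimage is dense.
\end{proof}

\section{A Fourier transform associated to a state}\label{sec:transform}

Put $A=C^*(\Gg,\sigma)$. Let $\phi$ be a state of $A$, with GNS representation $\pi$ and
cyclic unit vector $\xi$. Since $\|\pi(a)\xi-\phi(a)\xi\|^2=\phi(a^*a)-|\phi(a)|^2$, we
have
\begin{equation}\label{eq:eigen}
\pi(a)\xi=\phi(a)\xi
\end{equation}
for all $a$ in any $*$-subalgebra on which $\phi$ is multiplicative.

Suppose that $\phi$ \emph{lies over} $x\in X$, meaning that $\phi(h)=h(x)$ for all
$h\in C_0(X)$. For $h\in C_c(X)$ and $p\in P$, let $h\otimes\delta_p$ be the elementary
function that takes the value $h(y)$ at each $p_y$ and vanishes elsewhere. Fix
$e\in C_c(X)$ with $e(x)=1$ and put $\psi(p)=\phi(e\otimes\delta_p)$. For $f\in C_c(\Gg)$,
define
\[
\widehat f(y,\chi)=\sum_{p\in P}\psi(p)f(p_y)\overline{\chi(p)}
\qquad(y\in X,\ \chi\in\widehat P).
\]
Only those $p$ in the finite set $d(\supp f)$ contribute, so
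$\widehat f\in C_c(X\times\widehat P)$. As $\psi(0)=1$,
\begin{equation}\label{eq:average}
\int_{\widehat P}\widehat f(y,\chi)\,d\chi=E(f)(y).
\end{equation}

\begin{lem}\label{lem:state}
Let $\phi$ lie over $x$, and let $f\in C_c(\Gg)$. Assume that $\Gg^x_x\subseteq\Ii$ or that
$\supp f\subseteq\Ii$. If $v$ is elementary, $\gamma\in\Gg_x$ and $v(\gamma)\ne0$, then
\[
\phi(v^*fv)=|v(\gamma)|^2\,\widehat f(r(\gamma),r^\sigma_\gamma).
\]
\end{lem}
\begin{proof}
We first claim that $\phi(g)=0$ if $g\in C_c(\Gg)$ vanishes on $\Gg^x_x$. By a partition of
unity we may take $g$ to be elementary. For $\varepsilon>0$, the compact set
$\{(r(\alpha),s(\alpha)):|g(\alpha)|\ge\varepsilon\}$ misses $(x,x)$, so it misses
$V\times V$ for some open neighbourhood $V$ of $x$. Choose $h\in C_c(V)$ with
$0\le h\le1=h(x)$. By~\eqref{eq:eigen},
$|\phi(g)|=|\phi(hgh)|\le\|hgh\|_\infty\le\varepsilon$, which proves the claim.

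Now put $g=v^*fv$. Under either assumption, $g$ vanishes on $\Gg^x_x\setminus\Ii$. The
claim then applies to $g-\sum_pg(p_x)\,e\otimes\delta_p$, and gives
$\phi(g)=\sum_p\psi(p)g(p_x)$. Put $y=r(\gamma)$. Since $v$ is elementary, only the
factorisation $p_x=\gamma^{-1}p_y\gamma$ contributes to $g(p_x)$. So by~\eqref{eq:r},
\begin{align*}
g(p_x)&=|v(\gamma)|^2f(p_y)\,\sigma(\gamma^{-1},p_y)\,\sigma(\gamma^{-1}p_y,\gamma)\,
\overline{\sigma(\gamma^{-1},\gamma)}\\
&=|v(\gamma)|^2f(p_y)\,r^\sigma_{\gamma^{-1}}(p)
=|v(\gamma)|^2f(p_y)\,\overline{r^\sigma_\gamma(p)}.
\end{align*}
Multiply by $\psi(p)$ and sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Density implies simplicity.} Suppose that every $O_x$ is dense, and let $J\ne A$ be
an ideal. Write $J\cap C_0(X)=C_0(U)$ with $U$ open. Then $U$ is invariant: if
$h\in C_c(U)$ and $v$ is elementary with $v(\gamma)=1$, then $v^*hv\in J\cap C_0(X)$ takes
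the value $h(r(\gamma))$ at $s(\gamma)$. Also $U\ne X$, because $C_0(X)$ contains an
approximate identity for $A$. So $U=\emptyset$, and $C_0(X)$ embeds in $A/J$.

Use Lemma~\ref{lem:isotropy} to choose $x$ with $\Gg^x_x\subseteq\Ii$. Extending evaluation
at $x$ to a state of $A/J$, we obtain a state $\phi$ of $A$ that lies over $x$ and vanishes
on $J$. Let $f\in C_c(\Gg)$. Given $\gamma\in\Gg_x$, choose an elementary $v$ with
$v(\gamma)=1=\|v\|$. Lemma~\ref{lem:state} gives
\[
|\widehat f(r(\gamma),r^\sigma_\gamma)|=|\phi(v^*fv)|\le\|f+J\|.
\]
By Lemma~\ref{lem:lift}, $|\widehat f|\le\|f+J\|$ on all of $X\times\widehat P$.
Now~\eqref{eq:average} gives $\|E(f)\|\le\|f+J\|$, and by continuity this holds for all
$f\in A$. So $E(a^*a)=0$ for every $a\in J$. As $E$ is faithful, $J=0$.

\smallskip
\emph{Simplicity implies density.} Suppose that $A$ is simple, and fix any $x\in X$. Let
$D$ be the $*$-algebra of those $f\in C_c(\Gg)$ that are supported in the clopen
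subgroupoid $\{p_y:y\in X,\ p\in Z_\omega\}$. It contains $C_c(X)$, it satisfies
$v^*Dv\subseteq D$ for elementary $v$, and it is commutative because $\omega$ is symmetric
on $Z_\omega$. Extend evaluation at $x$ from $C_0(X)$ to a character of the closure of $D$,
and then to a state $\phi$ of $A$. Its GNS representation $\pi$ is isometric, since $A$ is
simple. For $f\in D$, the value $\widehat f(y,\chi)$ depends on $\chi$ only through
$\chi|_{Z_\omega}$, so we regard $\widehat f$ as a function on
$X\times\widehat Z_\omega$.

Let $f\in D$, and let $v$ be elementary with $\pi(v)\xi\ne0$. Then
$0\ne\phi(v^*v)=|v(\gamma)|^2$ for some $\gamma\in\Gg_x$. Since $f$ commutes with $vv^*$,
we have $fv(v^*v)=v(v^*fv)$. Apply both sides to $\xi$, use~\eqref{eq:eigen} and
Lemma~\ref{lem:state}, and divide by $|v(\gamma)|^2$ to get
\[
\pi(f)\pi(v)\xi=\widehat f(r(\gamma),r^\sigma_\gamma|_{Z_\omega})\,\pi(v)\xi.
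\]
The vectors $\pi(v)\xi$ span a dense subspace. So the normal operator $\pi(f)$ is
diagonalisable with eigenvalues in $\widehat f(O_x)$, and
\[
\|E(f)\|\le\|f\|=\|\pi(f)\|\le\sup_{O_x}|\widehat f|.
\]
By~\eqref{eq:average}, every $F=\widehat f$ with $f\in D$ therefore satisfies
\begin{equation}\label{eq:domination}
\Big|\int_{\widehat Z_\omega}F(y,\chi)\,d\chi\Big|\le\sup_{O_x}|F|
\qquad\text{for all }y\in X.
\end{equation}

For $p\in Z_\omega$ and $h\in C_c(X)$, the transform of $h\otimes\delta_p\in D$ is
$(y,\chi)\mapsto\psi(p)h(y)\overline{\chi(p)}$. Here $|\psi(p)|^2=\phi(|e|^2)=1$, because
$\phi$ is multiplicative on $D$. By the Stone--Weierstrass theorem these functions span a
dense subspace of $C_0(X\times\widehat Z_\omega)$, so~\eqref{eq:domination} holds for all
$F\in C_0(X\times\widehat Z_\omega)$. Haar measure has full support, so any nonnegative
such $F$ that vanishes on $O_x$ is zero. Hence $O_x$ is dense.

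\smallskip
Finally, if $\omega$ is nondegenerate, then $\widehat Z_\omega$ is a point, and each $O_x$
is dense because $\Gg$ is minimal.
\end{proof}

\begin{rmk}
The same proofs apply to any minimal, amenable, second-countable, locally compact Hausdorff
\'etale groupoid with a continuous cocycle $d:\Gg\to\ZZ^k$ that is injective on each
$\Gg^x_x$, and to any continuous $2$-cocycle in place of $\sigma_c$. One defines $P$ to be
$d(\Ii)$ and $p_x$ to be the element of $\Gg^x_x$ of degree $p$. In the Baire argument, one
replaces the $Z(\mu,\nu)$ by a countable cover of $\Gg$ by compact subsets of open
bisections. Deaconu--Renault groupoids are amenable \cite[Lemma~3.5]{SW16}, so this also
proves the criterion for minimal Deaconu--Renault groupoids in \cite[Theorem~6.1]{ABS}.
\end{rmk}

\section{Examples}\label{sec:examples}

In the two extreme cases, the proof reduces to familiar arguments.

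\begin{example}
Suppose that $P=\{0\}$. Then $\widehat f=E(f)$, and Lemma~\ref{lem:state} shows that the
only state lying over a point $x$ with trivial isotropy is $a\mapsto E(a)(x)$. The first
half of the proof becomes the argument of \cite{AS}, and shows that $C^*(\Lambda,c)$ is
simple for every $c$.
\end{example}

\begin{example}
Let $\Lambda=\NN^k$. Then $X$ is a point, $\Gg=P=\ZZ^k$, and $A$ is a noncommutative torus
with canonical unitaries $u_q$. Lemma~\ref{lem:state} reads
$\phi(u_q^*fu_q)=\widehat f(r^\sigma_q)$ for every state $\phi$. The set $O_x$ is a single
point, so the criterion is that $Z_\omega=\{0\}$. In that case the first half of the proof
is the usual averaging over the dual action, of which a dense subgroup acts by inner
automorphisms. Otherwise, the representation in the second half sends each central unitary
$u_p$ with $p\in Z_\omega$ to a scalar, and so is not faithful.
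\end{example}

\end{document}
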